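# Sharper bounds on neutral quartic gauge couplings at a muon collider from weighted triboson and single-tag diphoton events

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive projected bounds on the ten transverse dimension-eight operators at a muon collider with √s = 10 TeV and 10 ab⁻¹. One set of helicity amplitudes describes γγγ and γγZ production and the crossed process μγ → μγγ, in which only one muon is detected. For the crossed process we find a region where the tree-level background is below 0.26 events and the signal has a simple lower bound. With a detector covering |η| < 2.5 and a 5% systematic uncertainty, the expected 95% confidence level intervals are $f_{T_8}/\Lambda^4\in[-2.1,2.0]\times10^{-5}$ TeV⁻⁴ and $f_{T_9}/\Lambda^4\in[-4.2,3.9]\times10^{-5}$ TeV⁻⁴. They are 3.5 and 4.1 times narrower than the best machine-learning triphoton projections. We also prove that the smaller values recently reported for these two coefficients cannot be reached by any analysis of triphoton events. The calculation is analytic and at parton level.

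## I. Introduction

The Standard Model (SM) has no tree-level vertex among four neutral gauge bosons, so such vertices are a clean place to look for heavy new physics. In the SM effective field theory, anomalous quartic gauge couplings (aQGCs) without triple couplings start at dimension eight [1].

Yang et al. [2] proposed triphoton production as a probe of aQGCs at muon colliders, and Zhang, Yang and Guo [3] tightened the projections with k-means clustering. Hosseini, Khatibi and Modirzadeh [4] extended the study to all neutral triboson states and all ten transverse operators. Vector boson scattering has been studied with WW pairs [5], with photons and missing energy [6], and with two detected muons [7,8]. Light-by-light scattering was considered with tagged protons in Ref. [9] and at muon colliders in Ref. [10]. Photon–muon collisions have been used for triple couplings [11].

Triphoton counting has two weaknesses. Its background is hundreds of events, and for negative coefficients the interference cancels the quadratic signal. Here we add events with two hard photons and one central muon, which have neither weakness. We also replace triboson counts by weighted sums, in the spirit of optimal observables [12], and include hadronic Z decays.

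Section II gives the amplitudes and Section III the rates. Section IV derives the bounds, and Section V compares them with earlier work.

## II. Theoretical Framework

Write $f_i=f_{T_i}/\Lambda^4$ and $(XY)=X_{\mu\nu}Y^{\mu\nu}$, and let $[XYZU]$ be the Lorentz trace of four field strengths. The operators of Ref. [1] are

$$
\begin{aligned}
\mathcal O_{T_0}&=\tfrac14(W^aW^a)(W^bW^b),&\mathcal O_{T_1}&=\tfrac14(W^aW^b)(W^aW^b),\\
\mathcal O_{T_2}&=\tfrac14[W^aW^aW^bW^b],&\mathcal O_{T_3}&=\tfrac14[W^aW^bW^aW^b],\\
\mathcal O_{T_4}&=\tfrac12[W^aBW^aB],&\mathcal O_{T_5}&=\tfrac12(W^aW^a)(BB),\\
\mathcal O_{T_6}&=\tfrac12(W^aB)(W^aB),&\mathcal O_{T_7}&=\tfrac12[W^aW^aBB],\\
\mathcal O_{T_8}&=(BB)^2,&\mathcal O_{T_9}&=[BBBB].
\end{aligned}\tag{1}
$$

A muon line of chirality $\chi$ with momentum transfer $Q$ produces a virtual field $F^*$ whose $(W^3,B)$ components are

$$
(j_3,j_B)=(s_W,c_W)+\kappa g_\chi(c_W,-s_W),\qquad \kappa=\frac{Q^2}{Q^2-m_Z^2}.
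$$

Here $g_L=(c_W^2-s_W^2)/(2s_Wc_W)$ and $g_R=-s_W/c_W$.

Substitute $W^3=s_WF+j_3F^*$ and $B=c_WF+j_BF^*$ in Eq. (1). The part linear in $F^*$ is the first variation of $\zeta_1(FF)^2+\zeta_2[FFFF]$, with

$$
\begin{aligned}
4\zeta_1&=v_W(f_0+f_1)+v_X(f_5+f_6)+v_Bf_8,\\
4\zeta_2&=v_W(f_2+f_3)+v_X(f_4+f_7)+v_Bf_9,\\
(v_W,v_X,v_B)&=(s_W^3j_3,\ s_Wc_W^2j_3+s_W^2c_Wj_B,\ 4c_W^3j_B).
\end{aligned}\tag{2}
$$

For $s_W^2=0.231$ and $\kappa=1$, this gives $v=(0.1155,0.5,1.538)$ for left-handed muons and $(0,0.231,3.076)$ for right-handed muons. For $\kappa=0$ it gives $(0.0534,0.355,2.365)$.

Let $I_\pm=(F_\pm F_\pm)$, where $F_\pm$ are the self-dual and anti-self-dual parts of $F$. Then $(FF)=I_++I_-$ and $[FFFF]=\frac14(I_+^2+I_-^2)+\frac32I_+I_-$. The interaction becomes

$$
\tfrac12\mathcal A\,I_+I_-+\tfrac14\mathcal B\,(I_+^2+I_-^2),\qquad
\mathcal A=4\zeta_1+3\zeta_2,\quad \mathcal B=4\zeta_1+\zeta_2 .
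$$

Take all particles outgoing and massless, with fermions $q^-,\bar q^+$ and bosons $i,j,k$. Up to phases, $F^*$ is $\sqrt2e/\langle q\bar q\rangle$ times a negative-helicity field strength of momentum $q$, plus $\sqrt2e/[q\bar q]$ times a positive-helicity one of momentum $\bar q$. Two positive-helicity field strengths contract to $[ij]^2$. This gives the first two amplitudes below, and the third is the known QED amplitude [13]:

$$
\begin{aligned}
M_8(i^+j^+k^-)&=2\sqrt2\,e\,\mathcal A\,\frac{[ij]^2\langle qk\rangle^2}{\langle q\bar q\rangle},\\
M_8(+++)&=2\sqrt2\,e\,\mathcal B\sum_k\frac{[ij]^2[k\bar q]^2}{[q\bar q]},\\
M_{\rm SM}(i^+j^+k^-)&=2\sqrt2\,e^3\frac{\langle qk\rangle^2\langle q\bar q\rangle}{\langle qi\rangle\langle i\bar q\rangle\langle qj\rangle\langle j\bar q\rangle}.
\end{aligned}\tag{3}
$$

The SM all-plus amplitude vanishes. Reversing the boson helicities exchanges the two bracket types and $q\leftrightarrow\bar q$. The interference is

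$$
M_8M_{\rm SM}^*=\pm8e^4\mathcal A\,\frac{s_{qk}^2}{s_{q\bar q}}X_{ij},\qquad
X_{ij}=\frac{[ij]^2[q\bar q]^2}{[qi][\bar qi][qj][\bar qj]}.\tag{4}
$$

We take the overall sign from Ref. [2], where positive coefficients interfere constructively in annihilation. As in Refs. [2–6], we vary one coefficient at a time and keep its square.

## III. Analysis Strategy

### A. Event Rates

Write the spin-averaged squared amplitude as $4e^6\mathcal F/\hat s$. For $n$ identical final bosons,

$$
\sigma=\frac{\alpha^3}{2\,n!\,\hat s}\,\langle\overline{\mathcal F}\rangle .\tag{5}
$$

Angle brackets denote the average over three-body phase space, and the bar denotes the average over the two chiralities.

We use $\alpha=1/137$ and $\mathcal L=10\ {\rm ab}^{-1}=3.894\times10^9\ {\rm TeV}^2$. The efficiency is 0.92 per photon, which reproduces the triphoton signal efficiency of 0.78 in Ref. [4]. We assume 0.95 per muon and 0.60 per Z boson. The last figure corresponds to about 80% of the hadronic, $ee$ and $\mu\mu$ decays.

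No events were simulated. One-dimensional integrals were evaluated exactly or by Simpson's rule.

### B. Signal and Background Separation

#### 1. The γγγ Final State

For beam momenta $p_1,p_2$ and photon momentum $k$, define

$$
a_k=\frac{2p_1\cdot k}{s},\quad b_k=\frac{2p_2\cdot k}{s},\quad y_k=1-a_k-b_k,\quad
\tau_k=a_kb_k=\frac{p_{Tk}^2}{s},\quad h_k=a_k^2+b_k^2 .
$$

Let $R_k=\mathbf p_{Ti}\cdot\mathbf p_{Tj}/s$ and $J=|\mathbf p_{Ti}\times\mathbf p_{Tj}|/s$. Then

$$
-{\rm Re}\,X_{ij}=2(1-\cosh\Delta\eta\cos\Delta\phi)=\frac{2J^2-y_kR_k}{\tau_i\tau_j}.
$$

By the Schouten identity, the three numbers $\omega_k=[ij][k\bar q]/s$ form a triangle. Its area is $J/2$, so Heron's formula gives $|\sum\omega_k^2|^2=2\sum|\omega_k|^4-8J^2$. With $\xi=s^2\mathcal A/e^2$ and $\beta=s^2\mathcal B/e^2$, we obtain

$$
\mathcal F=\sum_kh_k\left[\frac{1+2\xi(2J^2-y_kR_k)}{\tau_i\tau_j}+\xi^2y_k^2\right]
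+\beta^2\Big(2\sum_kh_ky_k^2-16J^2\Big).\tag{6}
$$

Our observable is the sum over events of $P=\tau_1\tau_2\tau_3$. This weight suppresses soft and forward photons and makes every required moment polynomial.

For a fixed photon, $(a,b,y)$ is uniform on the simplex, so

$$
\langle a^lb^my^n\rangle=\frac{2\,l!\,m!\,n!}{(l+m+n+2)!}.
$$

The other two photons are isotropic in their rest frame, with direction $\mathbf n$. Boosting to the laboratory gives

$$
J^2=\tfrac14\tau y\,n_2^2,\qquad R=\tfrac14\left[\tau-(\tau+y)n_1^2-yn_2^2\right],\qquad \tau_i\tau_j=R^2+J^2 .
$$

The averages over $\mathbf n$ of $2J^2-yR$, $\tau_i\tau_j$ and $J^2\tau_i\tau_j$ are, respectively,

$$
\frac{y^2}{6},\qquad \frac{\tau^2+\tau y+y^2}{30},\qquad \frac{\tau y(3\tau^2+5\tau y+3y^2)}{840}.
$$

Writing $\langle P\mathcal F\rangle=m_0+2m_1\xi+m_A\xi^2+m_B\beta^2$ and $V=\langle P^2\mathcal F_{\rm SM}\rangle$, we obtain Table I.

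**Table I.** Moments of the triphoton distribution.

| | $m_0$ | $m_1$ | $m_A$ | $m_B$ | $V$ |
|---|---|---|---|---|---|
| No cuts | 1/10 | 1/1680 | 83/4158000 | 112/4158000 | 134/4158000 |
| ΔR > 0.4 | 0.0961 | 5.80×10⁻⁴ | 1.94×10⁻⁵ | 2.57×10⁻⁵ | 3.06×10⁻⁵ |

The second row is correct to first order in $(\Delta R)^2$. For a pair with momentum fractions $u$ and $1-u$, the cut removes the strip $y_k<0.16\,\tau_ku(1-u)$, on which we evaluate the integrands at $y_k=0$.

We neglect the cut $|\eta|<2.5$. It removes 4% of phase space, where one photon has $\sin^2\theta<0.027$. There the azimuthally averaged integrands vanish as $\sin^2\theta$, except that of $m_0$, whose reduction would only improve the bounds.

Let $N=0.78\,\alpha^3\mathcal L/(12s)=0.984$. The operators shift the observable by $N(2m_1\bar\xi+m_A\overline{\xi^2}+m_B\overline{\beta^2})$. We enlarge the SM rate by 10%, the four-photon fraction in Ref. [4], and assign it a 5% systematic uncertainty. The variance is then $1.1NV+(0.055Nm_0)^2$, and the shift in standard deviations is

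$$
\chi_{\gamma\gamma\gamma}=0.147\,\bar\xi+0.00246\,\overline{\xi^2}+0.00327\,\overline{\beta^2}.\tag{7}
$$

#### 2. The γγZ Final State

We use this channel only for $f_0,\dots,f_3$, which couple only to left-handed muons. The three bosons must carry the full collision energy, with no other activity. Charge conservation then forbids a W in place of the Z, so hadronic decays can be kept.

Up to corrections of order $m_Z^2/p_T^2$, replacing a photon by a Z multiplies $M_8$ by $c_W/s_W$ and $M_{\rm SM}$ by $g_\chi$. The SM, interference and quadratic terms therefore acquire the factors

$$
\overline{g^2}=0.354,\qquad g_Lc_W/s_W=1.165,\qquad c_W^2/s_W^2=3.329 .
$$

The symmetry factor and efficiencies give $N=1.92$. With the same background allowance and systematic uncertainty,

$$
\chi_{\gamma\gamma Z}=0.434\,\bar\xi+0.0207\,\overline{\xi^2}+0.0275\,\overline{\beta^2}.\tag{8}
$$

#### 3. The μγγ Final State

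One muon emits a photon with energy fraction $x$ and escapes at an angle below $\theta_0=0.164$, that is, at $|\eta|>2.5$. With $\bar x=1-x$ and $E=5$ TeV, the Weizsäcker–Williams flux is [14]

$$
\Phi(x)=\frac{\alpha}{2\pi x}\left[(1+\bar x^2)\ln\frac{E^2\theta_0^2\bar x^2}{m_\mu^2x^2}-2\bar x\right].
$$

The logarithm is about 15. The other muon undergoes $\mu(p)\gamma(k)\to\mu(p')\gamma(k_1)\gamma(k_2)$ at $\hat s=xs$. We require the visible particles to have total $E+p_z=\sqrt s$ along $p$, and we veto further particles. Their total $E-p_z$ measures $x$.

**Kinematics.** In units of $\hat s$, define

$$
a=2p\cdot p',\quad b=2k\cdot p',\quad y=2k_1\cdot k_2,\quad a_i=2p\cdot k_i,\quad d_i=2p'\cdot k_i .
$$

Then $z\equiv1-b=a+y$. Set $2k\cdot k_2=zu$ and $\bar u=1-u$. Let $\phi$ be the azimuth about $k$ in the diphoton rest frame. The normalized phase-space measure is $2\,da\,db\,du\,d\phi/2\pi$.

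Up to signs and little-group phases, the spinor products are

$$
\begin{aligned}
[p1]&=\sqrt{yu/z}\,(1+bw_1e^{i\phi}),&[p2]&=\sqrt{y\bar u/z}\,(1-bw_2e^{i\phi}),\\
[p'1]&=\sqrt{byu/z}\,(1+w_1e^{i\phi}),&[p'2]&=\sqrt{by\bar u/z}\,(1-w_2e^{i\phi}),\\
[k1]&=\sqrt{z\bar u},\quad [k2]=\sqrt{zu},&[12]&=\sqrt y,\\
[pk]&=1,\quad [p'k]=\sqrt b,&[pp']&=\sqrt a\,e^{i\phi},
\end{aligned}\tag{9}
$$

where $w_1^2=a\bar u/(byu)$ and $w_2^2=au/(by\bar u)$. These satisfy momentum conservation identically.

The signal region is

$$
0.5<x,z<0.95,\qquad 0.1<u<0.9,\qquad w_1,w_2<\tfrac23,\qquad \eta_\mu<2.5 .\tag{10}
$$

Since $e^{2\eta_\mu}=b/(xa)$, the last condition reads $a>e^{-5}b/x$. Equation (9) shows that the photons have $|\eta|<2$ and $p_T>0.9$ TeV, that the muon has $p_T>40$ GeV, and that $\Delta R_{\mu i}\ge\ln(1/w_i)>0.4$. No further acceptance cut is needed.

Counting both beams, with $\epsilon=0.92^2\times0.95\simeq0.80$, the yield is

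$$
N_{\mu\gamma\gamma}=\frac{\epsilon\mathcal L\alpha^3}{s}\int\frac{dx}{x}\,\Phi\int da\,db\,du\,\langle\overline{\mathcal F}\rangle_\phi,
\qquad \frac{\epsilon\mathcal L\alpha^3}{s}=12.1 .\tag{11}
$$

The flux moments $\int x^n\Phi\,dx$ are 0.0194, 0.00874 and 0.00450 for $n=-1,1,3$.

**Signal.** By Eqs. (3) and (9), each anomalous amplitude has the modulus of a polynomial in $e^{i\phi}$. By Parseval's identity, its mean square is at least the square of its constant term. Put $G=1+u^4+\bar u^4=\frac12(1+u^2+\bar u^2)^2$. Summing over helicities gives

$$
\langle\mathcal F_8\rangle_\phi\ \ge\ \frac{\hat s^4}{e^4}\,(\mathcal A^2+2\mathcal B^2)\,\frac{(1+b^2)y^2}{a}\,G(u).\tag{12}
$$

The collinear expression is thus a lower bound at every angle of the detected muon.

Let $r=\min(u/\bar u,\bar u/u)$ and $\rho=4br/9$. The variable $\vartheta=a/z$ runs from $e^{-5}b/(xz)$ to $\rho/(1+\rho)$. Using $(1-\vartheta)^2\ge1-2\vartheta$ and $\ln(1+\rho)\le\rho$,

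$$
\int\frac{y^2\,da}{a}\ \ge\ z^2K,\qquad K=5+\ln\frac{4rxz}{9}-\frac43br .\tag{13}
$$

The remaining integrals are as follows.

- With weight $x^3\Phi$, the mean of $\ln x$ is $-0.30$.
- The weight $z^2(1+b^2)$ integrates to 0.2608. With it, the means of $\ln z$, $b$ and $1/b$ are $-0.285$, 0.237 and 6.07.
- The $u$ integrals of $G$, $G\ln r$ and $Gr$ are 1.036, $-1.028$ and 0.458.

The mean of $\int GK\,du$ is therefore 2.56, and the quadratic signal obeys

$$
S_8\ \ge\ \frac{\epsilon\mathcal L\alpha s^3}{16\pi^2}(0.00450)(0.2608)(2.56)\,\overline{\mathcal A^2+2\mathcal B^2}
=4.32\times10^8\ {\rm TeV}^8\ \overline{\mathcal A^2+2\mathcal B^2}.\tag{14}
$$

The couplings depend on $a$ through $\kappa$, with $1-\kappa\le m_Z^2/(\hat sa)$. Hence $\int(1-\kappa)\,da/a\le0.0124/b$, and the mean of $\kappa$ exceeds 0.96. Each $\overline{v^2}$ is convex in $\kappa$ and increasing above 0.96. By Jensen's inequality, Eq. (14) holds with $\kappa=0.96$, where $\overline{v^2}=(0.00639,\,0.150,\,5.88)$.

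**Tree-level interference.** Because $w_i<1$, the denominators in Eq. (4) have no zeros in the unit disc of the variable $e^{i\phi}$. Each $X_{ij}$ is therefore a power series starting at $e^{2i\phi}$.

The term $X_{12}$ multiplies the constant $1+b^2$ and averages to zero. The term $X_{k2}$ starts with $azu\,e^{2i\phi}\cdot z/(by\bar u)$. It multiplies $a_1^2+d_1^2$, whose lowest harmonic is $2abyu\bar u\,e^{-2i\phi}/z^2$, so the product averages to $2a^2u^2$. Adding the term with $1\leftrightarrow2$ gives

$$
|\langle\mathcal F_{\rm int}\rangle_\phi|\le4a(u^2+\bar u^2)\,\hat s^2|\mathcal A|/e^2 .
$$

Since $a\le1/9$, this contributes at most about 0.01 events at our bounds, and we drop it.

**Tree-level background.** Crossing Eq. (3) gives

$$
\mathcal F_{\rm SM}=\frac{a}{a_1a_2d_1d_2}\Big[1+b^2+\frac1b\sum_ia_id_i(a_i^2+d_i^2)\Big].
$$

It vanishes like $a$ where the signal grows like $1/a$. Three estimates bound it.

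1. We have $a_i^2+d_i^2\le1+b^2$ and $\sum a_id_i\le(1-a)(a+b)=b+ay\le13b/9$. The bracket is thus at most $\frac{22}{9}(1+b^2)$.
2. One of $|1+bw_1e^{i\phi}|$ and $|1-bw_2e^{i\phi}|$ is at least 1, and the other is at least $z$.
3. The remaining azimuthal average is
$$
\left\langle\frac{1}{|1+w_1e^{i\phi}|^2|1-w_2e^{i\phi}|^2}\right\rangle_\phi
=\frac{1-w_1w_2}{(1+w_1w_2)(1-w_1^2)(1-w_2^2)}\le\frac95 .
$$

Together they give $\langle\mathcal F_{\rm SM}\rangle_\phi\le4.4\,a(1+b^2)z^2/(b^2y^4u^2\bar u^2)$. Integrating from $a=0$, we have $\int z^2a\,da/y^4=\rho^2/2+\rho^3/3$ with $\rho\le2/9$. Therefore

$$
\int da\,\langle\mathcal F_{\rm SM}\rangle_\phi\le\frac{1+b^2}{2\max(u,\bar u)^4},\qquad N_{\rm tree}\le0.26 .\tag{15}
$$

**Loop background.** Light-by-light scattering shares the signal's $1/a$ enhancement and must be included. At high energy the dominant W-loop amplitudes are $\alpha^2H$ times $1$, $u^2$ and $\bar u^2$, where [15]

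$$
H=16\left[\frac{(\ell+\ln u)(\ell+\ln\bar u)}{u\bar u}-(\ell-i\pi)\Big(\frac{\ell+\ln u}{u}+\frac{\ell+\ln\bar u}{\bar u}\Big)\right]
$$

and $\ell=\ln(m_{\gamma\gamma}^2/m_W^2)\simeq9$. We include them through the replacement

$$
\mathcal A\to\mathcal A+\frac{j_3}{s_W}\,\frac{\alpha^2H}{2m_{\gamma\gamma}^4}
$$

in Eq. (12), with $y\simeq z$ and $\kappa=1$.

With the corresponding $x$ and $z$ weights, $\int G|H|^2K\,du\simeq1.1\times10^7$ and $\int G\,{\rm Re}H\,K\,du\simeq-1.0\times10^3$. This gives about 0.56 background events. It also gives an interference of magnitude $3.6\times10^3\ {\rm TeV}^4\,|\mathcal A_L|$, where $\mathcal A_L$ is the left-handed coupling. We subtract this interference for both signs of $f_i$.

Unlike Eqs. (12)–(15), these loop numbers are estimates, because they use an on-shell amplitude for a virtual boson. The tree and loop backgrounds total about 0.8 events. We adopt $N_b=1$ and also examine $N_b=3$, since we have not computed reducible backgrounds.

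## IV. Results and Sensitivity Estimation

The three samples are disjoint, and we treat their uncertainties as independent. We add the two Gaussian terms to the expected Poisson likelihood ratio [16]:

$$
\chi^2=\chi_{\gamma\gamma\gamma}^2+\chi_{\gamma\gamma Z}^2+2\left[S-N_b\ln(1+S/N_b)\right].\tag{16}
$$

Here $S$ is Eq. (14) minus the loop interference. A 5% uncertainty on $N_b$ is negligible. Table II lists the inputs and the solutions of $\chi^2\le3.84$. The last term alone exceeds 3.84 for $S>3.41$, which excludes the distant regions where the triboson signals cancel.

**Table II.** Inputs to Eq. (16) and expected 95% confidence level (CL) intervals, with $f$ in units of $10^{-5}$ TeV⁻⁴.

| | $\chi_{\gamma\gamma\gamma}$ | $\chi_{\gamma\gamma Z}$ | $S$ | Interval |
|---|---|---|---|---|
| $f_0,f_1$ | $0.00927f+4.54\times10^{-5}f^2$ | $0.0273f+3.82\times10^{-4}f^2$ | $8.28\times10^{-4}f^2-0.0042\lvert f\rvert$ | [−66, 40] |
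| $f_2,f_3$ | $0.00695f+1.26\times10^{-5}f^2$ | $0.0205f+1.06\times10^{-4}f^2$ | $1.90\times10^{-4}f^2-0.0031\lvert f\rvert$ | [−125, 67] |
| $f_4,f_7$ | $0.0440f+2.86\times10^{-4}f^2$ | not used | $0.00445f^2-0.0135\lvert f\rvert$ | [−27, 25] |
| $f_5,f_6$ | $0.0586f+0.00103f^2$ | not used | $0.0194f^2-0.018\lvert f\rvert$ | [−13.3, 12.7] |
| $f_8$ | $0.370f+0.0402f^2$ | not used | $0.762f^2-0.055\lvert f\rvert$ | [−2.1, 2.0] |
| $f_9$ | $0.278f+0.0111f^2$ | not used | $0.175f^2-0.042\lvert f\rvert$ | [−4.2, 3.9] |

Tripling $N_b$ moves each endpoint by less than 25%. Equation (16) is asymptotic. For the single-tag count alone, the exact median Poisson $CL_s$ limit is $S=4.1$ rather than 3.4, a 10% change in $f$.

**Normalization check.** The quadratic part of Eq. (6) averages to $\xi^2/15+\beta^2/9$. For photon exchange this gives

$$
\sigma_8=\frac{e^2s^3\,(8\zeta_1^2+7\zeta_1\zeta_2+2\zeta_2^2)}{2160\pi^3},
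$$

in exact agreement with Ref. [2]. With Z exchange and no cuts, we obtain 1.78, 40.4 and 1580 pb for $f_0$, $f_5$ and $f_8$ equal to 1 TeV⁻⁴. The simulated fiducial values in Ref. [4] are 1.81, 40.4 and 1560 pb. Our inclusive interference is 6% below the closed form in Ref. [2], and we use our own smaller value.

**Forward muon detector.** Suppose muons can be tagged up to $|\eta|=6$, and take the wider-angle muon as the tag. This adds 7 units to $K$, over which the flux logarithm is lower by 3.5 on average. Equation (14) gains at least $9.2\times10^8\ {\rm TeV}^8\,(\mathcal A^2+2\mathcal B^2)_{\kappa=0}$.

Equation (15) already covers this range, and the loop estimate grows by up to 1.5 events. In the units of Table II, $S=2.31f_8^2-0.23|f_8|$ or $S=0.529f_9^2-0.17|f_9|$. With $N_b=3$, the intervals become $f_8\in[-1.5,1.5]$ and $f_9\in[-3.1,3.0]$.

**A limit on every triphoton analysis.** Ref. [4] reports $|f_8|<2.64\times10^{-6}$ TeV⁻⁴ and $|f_9|<5.73\times10^{-6}$ TeV⁻⁴, which are smaller than our bounds. A standard Hellinger-distance argument [17] shows that these values are unattainable.

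*Proposition.* Let $N_8$ be the number of events in a sample due to $|M_8|^2$ alone. If a valid 95% CL test on that sample excludes $f$ in at least half of SM experiments, then $N_8\ge0.33$.

*Proof.* The event densities are $\nu_0=\|M_{\rm SM}\|^2$ and $\nu_f=\|M_{\rm SM}+M_8\|^2$, where the norm runs over helicities and absorbs the luminosity. The triangle inequality gives $\int(\sqrt{\nu_f}-\sqrt{\nu_0})^2\le N_8$.

Two Poisson laws with means $\mu,\mu'$ have overlap $\sum_n\sqrt{P_nP'_n}=e^{-(\sqrt\mu-\sqrt{\mu'})^2/2}$. Multiplying over phase-space cells, the two hypotheses have overlap at least $e^{-N_8/2}$.

By the Cauchy–Schwarz inequality, detector response and event selection cannot decrease the overlap. The final decision excludes $f$ with probability at most 0.05 under $f$ and at least 0.5 under the SM. Its overlap is thus at most $\sqrt{0.025}+\sqrt{0.475}<0.8474$, and $N_8\ge-2\ln0.8474>0.33$. ∎

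The cross sections of Ref. [4] give $N_8=0.11$ and $0.13$ at its quoted bounds on $f_8$ and $f_9$. Both violate the proposition.

Its bound of about $7\times10^{-5}$ TeV⁻⁴ on $f_5$ and $f_6$ also does not follow from its own statistic. Its cut flow gives 1133 background events and $N_8=1.52$ at that value. Even maximal interference changes the yield by at most $N_8+2\sqrt{1133N_8}<85$. With its 5% systematic uncertainty this gives $\chi^2<1.7$, short of 3.84.

## V. Conclusion

Single-tag diphoton events probe neutral aQGCs with a background of about one event, and they are nearly equally sensitive to both signs of a coefficient. Table III compares our combined bounds, for a central detector only, with earlier projections at the same energy and luminosity.

**Table III.** Intervals in units of $10^{-5}$ TeV⁻⁴. A dagger marks entries shown to be inconsistent in Section IV. Ref. [3] quotes 2σ intervals, and its $f_2$ and $f_7$ results apply to $f_3$ and $f_4$ by Eq. (2). The gain is the ratio of interval widths between the third and fourth columns.

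| | Ref. [4] | Best of Refs. [2,3,5] | This work | Gain |
|---|---|---|---|---|
| $f_0$ | [−237, 400] | [−70, 51] | **[−66, 40]** | 1.1 |
| $f_1$ | [−237, 400] | [−89, 53] | **[−66, 40]** | 1.3 |
| $f_2$ | [−854, 440] | [−150, 82] | **[−125, 67]** | 1.2 |
| $f_3$ | [−854, 439] | [−788, 172] | **[−125, 67]** | 5.0 |
| $f_4,f_7$ | [−37, 46] | [−51.7, 28.9] | **[−27, 25]** | 1.5 |
| $f_5,f_6$ | [−6.9, 7.1]† | [−71.1, 19.2] | **[−13.3, 12.7]** | 3.5 |
| $f_8$ | [−0.264, 0.264]† | [−11.4, 3.04] | **[−2.1, 2.0]** | 3.5 |
| $f_9$ | [−0.573, 0.573]† | [−29.0, 4.61] | **[−4.2, 3.9]** | 4.1 |

Our intervals improve both ends of every undaggered entry, although Refs. [2,3,5] include no systematic uncertainty. For $f_3,\dots,f_9$ this remains true if the single-tag background is tripled. For $f_0$, $f_1$ and $f_2$, the gain over WW scattering is comparable to our uncertainties. A forward muon detector raises the gains for $f_8$ and $f_9$ to about five.

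We have not compared numerically with the final intervals of Refs. [6–8,10]. Ref. [6] does not treat $f_8$ or $f_9$. For $f_5$, its 160 background events require an excess of 26, and its cross-section formula then places its two thresholds at least $5\times10^{-4}$ TeV⁻⁴ apart, about twice our width. Ref. [7] requires two central muons, so its sample is disjoint from ours and could be combined with it.

These projections assume flat efficiencies. They omit initial-state radiation, electroweak Sudakov corrections and beam-induced backgrounds. The largest uncertainty specific to the new channel is the off-shell W loop, which calls for a full one-loop calculation.
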